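\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\td}{{\tt d}}
\newcommand{\tb}{{\tt b}}
\newcommand{\im}{{\rm i}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}

\title{\bf Growth of Sobolev norms in quasi-integrable quantum systems:\\ a necessary and sufficient condition}
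\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bambusi and Langella proved a $\langle t\rangle^\ep$ bound on the Sobolev norms for $\im\dot\psi=(H_0+V(t))\psi$, where $H_0$ is a steep integrable quantum system of order $\td>1$ and $V$ has order $\tb<\td$. We prove the same bound under a much weaker condition, and show that on the torus this condition is also necessary: when it fails, some $V$ produces polynomial growth. The condition holds for all elliptic systems with two actions and for all convex ones, however degenerate. With three actions it can fail. As an application we exhibit analytic metrics on $\mathbb S^3$, integrable and arbitrarily close to the round one, for which a smooth bounded potential gives $\|\psi(t)\|_{H^s}\geq c_s t^{s/13}$.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we determine when the Sobolev norms of the solutions of
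\begin{equation}\label{schro}
\im\dot\psi=(H_0+V(t))\psi
\end{equation}
grow more slowly than any power of time. Here $H_0=h_0(A_1,\dots,A_d)$ is a globally integrable quantum system of order $\td>1$, and $V(t)$ is a self-adjoint pseudodifferential operator of order $\tb<\td$, bounded in time together with all its derivatives. Bambusi and Langella \cite{BL} obtained a $\langle t\rangle^\ep$ bound when $h_0$ is steep in the sense of Nekhoroshev.

A steep homogeneous function is elliptic, and one may hope that ellipticity is all that is needed. We prove that this is true for $d\le2$ and false for $d\geq3$, and we find the right condition in every dimension.

\medskip
The condition is geometric. Steepness forbids an affine subspace to be tangent to an energy surface along a curve. We allow such curves. We only ask that, if the subspace is rational, \emph{the normal to the energy surface does not turn along the curve}. In its Diophantine form we call this \emph{directional steepness}. It implies the full conclusion of \cite{BL} (Theorem \ref{main}). If it fails on the torus, there is a perturbation, tending to zero as $t\to\infty$, with a smooth solution that grows polynomially along a sequence of times (Theorem \ref{converse}). The restrictions $\td>1$ and, for $d\geq2$, $\tb<\td$ are also shown to be necessary. If a loss of $\ep$ derivatives is accepted, ellipticity can be dropped too, and one gets a characterization for every homogeneous $h_0$ (Theorem \ref{general}).

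As for applications, the bound holds for all convex elliptic Hamiltonians, for all elliptic operators with constant coefficients on $\T^2$ and $\T^3$, and for smooth simple surfaces of revolution without the twist condition of \cite{BL}. It fails for an explicit elliptic differential operator on $\T^4$. Finally we treat a family of integrable metrics on $\mathbb S^3$. For rational values of the parameters, the bound holds exactly when a certain ternary quadratic form has no nontrivial integer zero. Otherwise it fails even for smooth bounded potentials. We know of no earlier example of a compact Riemannian manifold on which this happens.

\medskip
The proof of the upper bound starts from the normal form of \cite{BL}, which does not use steepness. We replace the decomposition into resonant blocks by a short induction that controls the direction of the frequency along resonant paths, rather than the actions.

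The converse rests on the following mechanism. If the normal turns along a resonant curve, the curve crosses $d$ independent resonances. By running back and forth along the curve and making a small step at each crossing, one can realize any small translation, and in particular a small dilation. By homogeneity this can be repeated forever. We approximate the resulting path by a chain of lattice points, and move the quantum state along it one site at a time.

\medskip
We end with some comments on earlier work. The $\langle t\rangle^\ep$ bound goes back to Bourgain \cite{Bou} on the standard torus. It was extended in \cite{Del10,BM} to other manifolds and in \cite{BGMR,BLM} to unbounded perturbations. To our knowledge, \cite{BL} (see also \cite{BL2}) is the most general result for integrable systems with $\td>1$. Slower rates are known on tori for more regular potentials; see \cite{WX} and its references. Polynomial lower bounds are known mainly for operators with constant spectral gaps \cite{Del14,Mas}, and examples of slow growth in the superlinear case are in \cite{Bou}.

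Several ideas used here have precedents. Fast drift along resonant channels of non-steep Hamiltonians is due to Nekhoroshev \cite{Nek}. Diophantine variants of steepness were introduced in classical mechanics in \cite{Nie,BN}. Our induction on the dimension is in the spirit of \cite{Nek,BN} and of the chain lemma in \cite{Bou}. Transfer between two levels by weak resonant driving is standard in quantum control \cite{Cha}.

Necessity is proved on the torus and in the example on $\mathbb S^3$, not for each individual realization of the actions. When $\td>2$ it uses perturbations of order $\tb>\td-1$, and we do not characterize stability under perturbations of lower order only.

\part{Statements}

\section{Main results}

\subsection{Pseudodifferential operators and quantum actions}

We work in the framework of \cite[Sect.~2]{BL}. A positive self-adjoint operator $K_0$ with compact inverse on a Hilbert space $\cH$ defines the scale $\cH^s$, with norms $\|\psi\|_s=\|K_0^s\psi\|_0$. We are given Fr\'echet spaces $\cA^m_\rho$ of operators bounded from $\cH^s$ to $\cH^{s-m}$ for all $s$. They satisfy Assumption I of \cite{BL}, which lists the usual rules of pseudodifferential calculus. On a compact manifold, $\cH^s=H^s$ and $\cA^m_1$ is H\"ormander's class $\Psi^m$. The notation $C_b^\infty$ means that all time derivatives are bounded in all seminorms.

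The actions $A_1,\dots,A_d\in\cA^1_1$ satisfy Assumption A of \cite{BL}. Thus they are self-adjoint and commute, $K_0^2\le C(1+\sum A_j^2)$, symbols evaluated at $A$ are pseudodifferential operators, and the joint spectrum satisfies
$$
\Lambda\subset(\Z^d+\kappa)\cap\cC
$$
for some $\kappa\in\R^d$ and some closed convex cone $\cC$. Apart from Theorem \ref{nf}, which we quote, we only use that the joint spectral projectors $P_a$ have finite rank and that
\begin{equation}\label{norms}
\|\psi\|_s^2\simeq\sum_{a\in\Lambda}\langle a\rangle^{2s}\|P_a\psi\|_0^2 .
\end{equation}

Throughout, $H_0=h_0(A)$, where $h_0\in C^\infty(\R^d;\R)$ coincides for $|\xi|\geq1/4$ with a function $h$ positively homogeneous of degree $\td$. We put $\omega=\nabla h$, and $\nu=\omega/|\omega|$ where $\omega\neq0$. We write $\dot\cC=\cC\setminus\{0\}$. By \emph{the torus} we mean the case $\cH=L^2(\T^d)$, $A=D=-\im\nabla$, $\cC=\R^d$.

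\subsection{The statement}

We call $h$ \emph{elliptic} if it does not vanish on $\dot\cC$. By Euler's identity $\omega(\xi)\cdot\xi=\td\,h(\xi)$, there is then $c_0>0$ such that
\begin{equation}\label{ell}
|\omega(\xi)|\simeq|\xi|^{\td-1},\qquad|\nu(\xi)\cdot\xi|\geq c_0|\xi|\qquad\text{on }\dot\cC .
\end{equation}
A linear subspace $M\subset\R^d$ is \emph{$K$-rational} if it is spanned by integer vectors of length at most $K$. The orthogonal projector on $M$ is $\Pi_M$. A \emph{curve} is a continuous image of a compact interval.

\begin{definition}\label{ds}
An elliptic $h$ is \emph{directionally steep} on $\cC$ if there is $\tau\geq1$ such that the following holds for all sufficiently large $K$. For every $K$-rational subspace $M$ and every curve $\Gamma\subset\dot\cC$ contained in a translate of $M$,
\begin{equation}\label{ds.eq}
\max_\Gamma|\Pi_M\nu|\le K^{-\tau}\quad\Longrightarrow\quad\diam\nu(\Gamma)\le K^{-1}.
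\end{equation}
\end{definition}

\begin{theorem}\label{main}
Let $\td>1$, and let $h$ be elliptic and directionally steep on $\cC$. Let $V\in C^\infty_b(\R;\cA^\tb_1)$ be a self-adjoint family with $\tb<\td$. Then \eqref{schro} is globally well posed in $\cH^s$ for every $s\geq0$, and for every $\ep>0$ its propagator satisfies
\begin{equation}\label{growth}
\|\cU(t,t_0)\psi\|_s\le C_{s,\ep}\langle t-t_0\rangle^\ep\|\psi\|_s,\qquad t,t_0\in\R .
\end{equation}
\end{theorem}

By Proposition \ref{classes}(a), this contains the main theorem of \cite{BL}.

\begin{definition}
On the torus, $H_0$ is \emph{unstable at order $\tb$} if there exist a self-adjoint family $V\in C_b^\infty(\R;\Psi^\tb)$ tending to $0$ in $\Psi^\tb$ as $t\to+\infty$, a solution $\psi\in C^\infty(\R\times\T^d)$ of \eqref{schro}, a constant $c>0$ and times $T_j\to+\infty$ such that
$$
T_j^{-cs}\|\psi(T_j)\|_s\to\infty\qquad\text{for every }s>0 .
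$$
\end{definition}

\begin{theorem}\label{converse}
On the torus, $H_0$ is unstable at order $\tb$ in each of the following cases.
\begin{itemize}
\item[(1)] $\td>1$, $h$ is elliptic and not directionally steep, and either $\tb>\td-1$, or $\td\le2$ and $\tb$ is arbitrary.
\item[(2)] $d\geq2$, $\tb=\td$, and $h$ is arbitrary.
\item[(3)] $0<\td\le1$, and $h$ and $\tb$ are arbitrary.
\end{itemize}
\end{theorem}

\begin{corollary}
On the torus, let $h$ be elliptic with $\td>1$. Then \eqref{growth} holds for all $\tb<\td$ and all self-adjoint $V\in C_b^\infty(\R;\Psi^\tb)$ if and only if $h$ is directionally steep.
\end{corollary}

The rate $\langle t\rangle^\ep$ cannot be improved either; see Remark \ref{rate}.

\subsection{Systems which are not elliptic}

\begin{definition}\label{paths}
A segment in $\dot\cC$ is \emph{$(K,\eta)$-resonant} if it is parallel to some $k\in\Z^d$ with $0<|k|\le K$, and
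$$
|\omega(\xi)\cdot k|<\eta|k||\xi|^{\td-1}
$$
at each of its points. A \emph{$(K,\eta)$-resonant path} is a finite concatenation of such segments; a single point is allowed. Let $\cR(K,\eta)\in[1,\infty]$ be the supremum of $|\xi'|/|\xi|$ over all such paths from $\xi$ to $\xi'$. We call $h$ \emph{confining} on $\cC$ if, for some $\tau\geq1$,
$$
\cR(K,K^{-\tau})\le K^\tau\quad\text{for all sufficiently large }K .
$$
\end{definition}

Dilations map $(K,\eta)$-resonant paths to $(K,\eta)$-resonant paths.

\begin{theorem}\label{general}
Let $\td>1$, with no further assumption on $h$.
\begin{itemize}
\item[(1)] Let $h$ be confining on $\cC$ and let $V$ be as in Theorem \ref{main}. Every datum in $\cH^\infty=\bigcap_s\cH^s$ gives a unique global solution in $\cH^\infty$, and for all $s,\ep>0$
$$
\|\psi(t)\|_s\le C_{s,\ep}\langle t-t_0\rangle^\ep\|\psi(t_0)\|_{s+\ep}.
$$
\item[(2)] On the torus, if $h$ is not confining, then $H_0$ is unstable at every order $\tb>\td-1$, and at every order if $\td\le2$.
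\end{itemize}
\end{theorem}

\section{Applications}

\subsection{Application 1: classes of Hamiltonians}

\begin{proposition}\label{classes}
The function $h$ is elliptic and directionally steep on $\cC$ in each of the following cases.
\begin{itemize}
\item[(a)] $h$ is steep near $\cC\cap\{1/2\le|\xi|\le2\}$, as assumed in \cite{BL}.
\item[(b)] $h$ is elliptic and $d\le2$.
\item[(c)] $h$ is elliptic and its Hessian is positive semidefinite on $\dot\cC$.
\item[(d)] $d=3$, and $h$ is real analytic and nowhere zero on $\R^3\setminus\{0\}$.
\item[(e)] $d=3$, and $h$ is a quadratic form, elliptic on $\cC$, such that for some $c,\sigma>0$
\begin{equation}\label{dioph}
|h(k)|\geq c|k|^{-\sigma}\qquad\forall k\in\Z^3\setminus\{0\}.
\end{equation}
\end{itemize}
\end{proposition}

The dimensions in (b) and (d) are optimal. For $d\geq3$ let
$$
h=\chi\,(\xi_3^2+\xi_1\xi_2)+(1-\chi)|\xi|^2 ,
$$
where $0\le\chi\le1$ is smooth, homogeneous of degree $0$, supported in $\{|\xi|^2<2\xi_3^2\}$ and equal to $1$ near the $\xi_3$ axis. This $h$ is elliptic. Along the segment $(s,0,1,0,\dots)$, with $s$ small, one has $\omega=(0,s,2,0,\dots)$. So \eqref{ds.eq} fails with $M$ the first coordinate axis.

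For $d=4$ let
$$
h=u^2+\xi_3^4+\xi_4^4+\xi_1\xi_3^2\xi_4,\qquad u=\xi_1^2+\xi_2^2-\xi_3^2 .
$$
From $\xi_1^2\le|u|+\xi_3^2$ and Young's inequality one gets $h\geq\frac12u^2+\frac14\xi_3^4+\frac12\xi_4^4$, so $h$ is elliptic. Along the circle $(\cos s,\sin s,1,0)$ one has $\omega=(0,0,4,\cos s)$, so \eqref{ds.eq} fails with $M=\R^2\times\{0\}$. Theorem \ref{converse}(1) applies to both examples.

\subsection{Application 2: manifolds with integrable geodesic flow}

We now consider
\begin{equation}\label{manifold}
\im\partial_t\psi=(-\Delta_g+V(t))\psi,\qquad V=V^*\in C_b^\infty(\R;\Psi^\tb),\quad\tb<2 .
\end{equation}

\subsubsection{Rotation-invariant surfaces}

Let $g=d\theta^2+r(\theta)^2d\phi^2$ be a smooth rotation-invariant metric on $\mathbb S^2$. Assume that it is \emph{simple}: $r$ has exactly one critical point between the poles, and this point is nondegenerate. Colin de Verdi\`ere \cite[Sect.~6]{CdV} constructed two quantum actions such that $-\Delta_g-h_0(A_1,A_2)\in\Psi^1$. The function $h$ is the squared length of a covector expressed through the classical actions, so it is elliptic. Theorem \ref{main} and Proposition \ref{classes}(b) give the following.

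\begin{corollary}
On every smooth simple surface of revolution, the solutions of \eqref{manifold} satisfy \eqref{growth}.
\end{corollary}

This was known for bounded potentials \cite{Del10}, and for $\tb<2$ on analytic surfaces satisfying a twist condition at the equator \cite{BL}.

\subsubsection{Deformed three-spheres}

Let $\mathbb S^3=\{|z_1|^2+|z_2|^2=1\}\subset\mathbb C^2$, with round metric $g_0$, and let $X_j$ generate the rotations of $z_j$. For $\alpha,\beta>-1$, define a real analytic metric $g=g_{\alpha,\beta}$ by its norm on covectors:
$$
|\zeta|_g^2=|\zeta|_{g_0}^2+\alpha\,\zeta(X_1)^2+\beta\,\zeta(X_2)^2 .
$$
The geodesic flow is globally integrable, with actions $|\zeta|_{g_0}$, $\zeta(X_1)$, $\zeta(X_2)$ and Hamiltonian
\begin{equation}\label{hS}
h(a)=a_1^2+\alpha a_2^2+\beta a_3^2\quad\text{on}\quad\cC=\{|a_2|+|a_3|\le a_1\}.
\end{equation}
It is elliptic on $\cC$. If $\alpha\beta<0$, the energy surface is ruled and $h$ is not steep.

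\begin{theorem}\label{sphere}
Let $\alpha\beta<0$.
\begin{itemize}
\item[(1)] If $h$ satisfies \eqref{dioph}, the solutions of \eqref{manifold} satisfy \eqref{growth}. This is the case for almost all $(\alpha,\beta)$, and for rational $\alpha,\beta$ such that $h$ has no zero in $\Z^3\setminus\{0\}$.
\item[(2)] If $\alpha,\beta$ are rational and $h$ has a zero in $\Z^3\setminus\{0\}$, there exist a real potential $V(t,x)$, smooth and bounded with all its derivatives, and a smooth solution of \eqref{manifold} such that
$$
\|\psi(t)\|_{H^s}\geq c_s\langle t\rangle^{s/13},\qquad c_s>0,\quad\text{for all }t\geq0,\ s>0 .
$$
\end{itemize}
\end{theorem}

For example, for every integer $N\geq2$, the bound holds when $(\alpha,\beta)=(N^{-2},-3N^{-2})$ and fails when $(\alpha,\beta)=(N^{-2},-N^{-2})$.

\part{Proofs}

\section{Analytic part}

Given $\gamma,\mu\in(0,1)$ and $R>1$, call $a\in\Lambda$ \emph{resonant with} $k\in\Z^d\setminus\{0\}$ if
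\begin{equation}\label{res}
|a|\geq R,\qquad|k|\le|a|^\mu,\qquad|\omega(a)\cdot k|\le|k||a|^{\td-1-\gamma}.
\end{equation}
Call two distinct points $a,a'\in\Lambda$ \emph{adjacent} if one of them is resonant with $a'-a$.

The next statement is the Normal form lemma, Theorem 4.6 of \cite{BL}, with $\gamma=\td-1-\delta$ in the notation of that paper. Its proof, in Section 4 of \cite{BL}, uses the homogeneity of $h_0$ but neither steepness nor ellipticity.

\begin{theorem}[Bambusi--Langella]\label{nf}
Let $\td>1$ and let $V\in C_b^\infty(\R;\cA_1^\tb)$ be self-adjoint, with $\tb<\td$. There are $\gamma\in(0,1)$ and $\rho$ such that, for all $\mu\in(0,1)$, $R>1$ and $N>0$, a change of unknown $\psi=U(t)\phi$ transforms \eqref{schro} into
\begin{equation}\label{nf.eq}
\im\dot\phi=(H_0+Z(t)+S(t))\phi ,
\end{equation}
with the following properties.
\begin{itemize}
\item[(1)] $U(t)$ is unitary, and $U(t)^{\pm1}$ are bounded on each $\cH^s$, $s\geq0$, uniformly in $t$.
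\item[(2)] $Z\in C_b^\infty(\R;\cA_\rho^\tb)$ and $S\in C_b^\infty(\R;\cA_\rho^{-N})$ are self-adjoint.
\item[(3)] $P_{a'}Z(t)P_a=0$ unless $a$ and $a'$ are equal or adjacent.
\end{itemize}
\end{theorem}

For the lower bounds we need a quantitative form of the rotating wave approximation.

\begin{lemma}\label{rabi}
Let $E,J$ be self-adjoint with $\|J\|\le2$, and let $e,e'\in\ker E$ be orthonormal. Suppose that
$$
Je=\varkappa e'+Ew,\qquad Je'=\varkappa e+Ew',\qquad\varkappa>0,\quad\|w\|,\|w'\|\le G .
$$
Then, for $\epsilon>0$ and $0\le t\le T:=\pi/(2\epsilon\varkappa)$,
$$
\big\|e^{-\im t(E+\epsilon J)}e-\cos(\epsilon\varkappa t)e+\im\sin(\epsilon\varkappa t)e'\big\|\le C\epsilon G/\varkappa ,
$$
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Note that $\varkappa=\langle Je,e'\rangle\le2$. The vectors $v_\pm=e\pm e'-\epsilon(w\pm w')$ satisfy
$$
(E+\epsilon J\mp\epsilon\varkappa)v_\pm=\epsilon^2(\pm\varkappa-J)(w\pm w'),
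$$
and the right side has norm at most $8\epsilon^2G$. By Duhamel's formula,
$$
\|e^{-\im t(E+\epsilon J)}v_\pm-e^{\mp\im\epsilon\varkappa t}v_\pm\|\le8\epsilon^2GT .
$$
Add these two estimates and use $\|v_\pm-(e\pm e')\|\le2\epsilon G$.
\end{proof}

\section{Geometric part and proof of the upper bounds}

\subsection{Confinement of resonant paths}

Let $h$ be elliptic. By \eqref{ell}, $c_0|\xi|\le|\Pi_M\nu(\xi)||\xi|+|\Pi_{M^\perp}\xi|$ for any subspace $M$. Hence
\begin{equation}\label{key}
|\Pi_M\nu(\xi)|\le\tfrac{c_0}2\quad\Longrightarrow\quad\tfrac{c_0}2|\xi|\le|\Pi_{M^\perp}\xi|\le|\xi| .
\end{equation}
The vector $\Pi_{M^\perp}\xi$ is constant on each translate of $M$.

\begin{proposition}\label{confine}
If $h$ is elliptic and directionally steep on $\cC$, there is $\tau'\geq1$ such that $\cR(K,K^{-\tau'})\le2/c_0$ for all large $K$.
\end{proposition}

\begin{proof}
With $\tau$ as in Definition \ref{ds}, define
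$$
L_d=K^{d+1},\qquad L_{s-1}=K^{d+1}L_s^\tau\quad(s=d,\dots,1),\qquad\eta=1/L_0 .
$$
Then $\eta=K^{-\tau'}$, where $\tau'$ depends only on $d$ and $\tau$.

For a $(K,\eta)$-resonant path $\Gamma$, let $M(\Gamma)$ be the span of the directions of its segments, and put $\osc\Gamma=\diam\nu(\Gamma)$. The space $M(\Gamma)$ is $K$-rational, and $\Gamma$ lies in one of its translates. If $k$ is the integer vector attached to a segment, then $|\nu\cdot k|\le C\eta K$ on that segment. Hence $|\nu\cdot k|\le CK(\eta+\osc\Gamma)$ on all of $\Gamma$. Lemma \ref{gram} gives
\begin{equation}\label{proj}
\max_\Gamma|\Pi_{M(\Gamma)}\nu|\le CK^d(\eta+\osc\Gamma).
\end{equation}

We claim that, for $K$ large and $s=0,\dots,d$,
\begin{equation}\label{claim}
\dim M(\Gamma)\le s\quad\Longrightarrow\quad\osc\Gamma<2/L_s .
\end{equation}
For $s=0$ the path is a point. Assume \eqref{claim} for $s-1$, and suppose that $\dim M(\Gamma)\le s$ and $\osc\Gamma\geq2/L_s$. By continuity, each $\xi\in\Gamma$ lies in a subpath $\Gamma'$ with $\osc\Gamma'=2/L_{s-1}$. By induction $\dim M(\Gamma')\geq s$, so $M(\Gamma')=M(\Gamma)$. Applying \eqref{proj} to $\Gamma'$, we get
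$$
|\Pi_{M(\Gamma)}\nu(\xi)|\le3CK^d/L_{s-1}\le L_s^{-\tau}\qquad\forall\xi\in\Gamma .
$$
The space $M(\Gamma)$ is $L_s$-rational, so \eqref{ds.eq} with $L_s$ in place of $K$ gives $\osc\Gamma\le1/L_s$. This contradiction proves \eqref{claim}.

By \eqref{claim} with $s=d$ and \eqref{proj}, every $(K,\eta)$-resonant path satisfies $|\Pi_{M(\Gamma)}\nu|\le C/K\le c_0/2$. The conclusion follows from \eqref{key}.
\end{proof}

\subsection{The invariant partition}

A \emph{block} is a connected component of $\Lambda$ for the adjacency relation.

\begin{lemma}\label{blocks}
Let $h$ be confining with exponent $\tau$, and let $\gamma,\theta\in(0,1)$. One can choose $\mu$ and $R$ so that every block $W$ is finite and
\begin{equation}\label{size}
\max_{a\in W}\langle a\rangle\le C\min_{a\in W}\langle a\rangle^{1+\theta},
\end{equation}
with $C$ independent of $W$. If $\cR(K,K^{-\tau})$ is bounded for large $K$, then \eqref{size} also holds with $\theta=0$.
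\end{lemma}

\begin{proof}
Fix $\mu<1-\gamma$ with $3\mu\tau<\min\{\gamma,\theta\}$, and take $R$ large. Let $a$ be resonant with $k=a'-a$. The segment $[a,a']$ lies in $\cC$ by convexity, and on it $|a|/2\le|\xi|\le2|a|$. By \eqref{res} and the mean value theorem, on this segment
\begin{equation}\label{edge}
|\omega(\xi)\cdot k|\le|k|\big(|a|^{\td-1-\gamma}+C|a|^{\td-2+\mu}\big)\le C|a|^{-\gamma}|k||\xi|^{\td-1}.
\end{equation}

Let $W$ have more than one point. Put $\lambda=\min_W|a|\geq R/2$ and $K=\lambda^{3\mu}$. For $R$ large, $C\lambda^{-\gamma}<K^{-\tau}$. So by \eqref{edge}, any chain of adjacent points in $W\cap\{|a|\le\lambda^3\}$ defines a $(K,K^{-\tau})$-resonant path. If the chain starts at a point of norm $\lambda$, it ends at a point of norm at most
$$
\lambda\,\cR(K,K^{-\tau})\le\lambda^{1+3\mu\tau}\le\lambda^{1+\theta}.
$$
Any point adjacent to that endpoint has norm at most $2\lambda^2\le\lambda^3$. By induction on the length of the chain, $\max_W|a|\le\lambda\,\cR(K,K^{-\tau})$. Both statements follow.
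\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{general}(1)}

Take $\gamma$ from Theorem \ref{nf}, and $\mu,R$ from Lemma \ref{blocks}. For Theorem \ref{general}(1), $\theta>0$ is as small as we wish. For Theorem \ref{main} we take $\theta=0$, which Proposition \ref{confine} allows. Fix $\sigma\geq\td$ and apply Theorem \ref{nf} with $N=(1+\theta)\sigma$.

The operator $H_0+Z(t)$ is a direct sum of Hermitian matrices, one for each block. It therefore has a unitary propagator $\cU_Z$. Let $m(a)$ be the minimum of $\langle\cdot\rangle$ on the block of $a$. Then $m(A)$ commutes with $\cU_Z$, and \eqref{norms} and \eqref{size} give
$$
\|\cU_Z(t,t_0)\phi\|_\sigma\le C\|m(A)^N\cU_Z(t,t_0)\phi\|_0=C\|m(A)^N\phi\|_0\le C\|\phi\|_N .
$$
Since $S(t)$ is bounded and self-adjoint, \eqref{nf.eq} has a unitary propagator, determined by
$$
\phi(t)=\cU_Z(t,t_0)\phi(t_0)-\im\int_{t_0}^t\cU_Z(t,t')S(t')\phi(t')\,dt' .
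$$
Moreover $\|S(t')\phi(t')\|_N\le C\|\phi(t_0)\|_0$. Returning to $\psi$, a datum in $\cH^N$ gives a solution of \eqref{schro} in $\cH^\sigma$ with
$$
\|\psi(t)\|_\sigma\le C\langle t-t_0\rangle\|\psi(t_0)\|_{(1+\theta)\sigma}.
$$
Solutions in $\cH^\td$ conserve the $\cH^0$ norm and are thus unique. In particular the solution does not depend on $\sigma$ or $\theta$, and data in $\cH^\infty$ give solutions in $\cH^\infty$.

Interpolation with the $\cH^0$ identity gives, for $0\le s\le\sigma$,
$$
\|\psi(t)\|_s\le C\langle t-t_0\rangle^{s/\sigma}\|\psi(t_0)\|_{(1+\theta)s}.
$$
Choose $\sigma$ and $\theta$ so that $s/\sigma\le\ep$ and $\theta s\le\ep$. This proves both estimates. When $\theta=0$, the propagator extends to $\cH^s$ by density, and uniqueness in $\cH^s$ follows by pairing with solutions in $\cH^\infty$. \qed

\section{Proof of the instability results}

In this section $\cC=\R^d$.

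\subsection{A turning normal produces an unbounded drift}

\begin{lemma}\label{drift}
Let $\Gamma\subset\R^d\setminus\{0\}$ be a curve in a translate of a $K$-rational subspace $M$, with $K\geq1$. Assume that
$$
\omega\neq0\ \text{ and }\ |\Pi_M\omega(\xi)|<\eta|\xi|^{\td-1}\ \text{ on }\Gamma,\qquad\diam\nu(\Gamma)\geq K^{-1}.
$$
Let $\xi_0\in\Gamma$, let $\cN\subset\R^d\setminus\{0\}$ be an open neighborhood of $\Gamma$, and put $K'=4\sqrt d\,K$. Then a $(K',\eta)$-resonant path contained in $\bigcup_{1\le r\le2}r\cN$ joins $\xi_0$ to $2\xi_0$. In particular $\cR(K',\eta)=\infty$.
\end{lemma}

\begin{proof}
Write $\xi\approx\xi'$ if a $(K',\eta)$-resonant path in $\cN$ joins $\xi$ to $\xi'$. This is an equivalence relation. Since the resonance inequality is strict, all sufficiently small translates of such a path are again such paths.

\emph{Step 1: all points of $\Gamma$ are equivalent.} Near any $\xi\in\Gamma$, segments parallel to the integer vectors spanning $M$ are resonant. So $\xi$ is equivalent to all nearby points of $\xi+M$. Now use that $\Gamma$ is connected.

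\emph{Step 2: $\Gamma$ crosses $d$ independent resonances.} Choose $\nu',\nu''\in\nu(\Gamma)$ with $|\nu'-\nu''|\geq K^{-1}$, and let $u=(\nu'-\nu'')/|\nu'-\nu''|$. Then $u\cdot\nu'=-u\cdot\nu''\geq1/(2K)$. Let $k$ be a vertex of a unit lattice cube containing $3\sqrt d\,Ku$. Then $|k-3\sqrt d\,Ku|\le\sqrt d$, and so
$$
|k|\le K',\qquad k\cdot\nu'>0>k\cdot\nu'' .
$$
Thus $\omega\cdot k$ vanishes somewhere on $\Gamma$. The vertices of the cube span $\R^d$. We obtain a basis $k_1,\dots,k_d$ of integer vectors with $|k_i|\le K'$, and points $\xi_i\in\Gamma$ with $\omega(\xi_i)\cdot k_i=0$.

\emph{Step 3: the class of $\xi_0$ is a neighborhood of $\xi_0$.} By Step 1 and stability under translation, $\xi_0+v\approx\xi_i+v$ for all small $v$. Segments parallel to $k_i$ are resonant near $\xi_i$. Hence, for small $v\in\R^d$ and small $s\in\R$,
$$
\xi_0+v\ \approx\ \xi_i+v\ \approx\ \xi_i+v+sk_i\ \approx\ \xi_0+v+sk_i .
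$$
The $k_i$ form a basis, so $\xi_0\approx\xi_0+v$ for every small $v$.

In particular $\xi_0\approx2^{1/n}\xi_0$ for some large $n$. Concatenate the dilates of this path by the factors $2^{j/n}$, $0\le j<n$.
\end{proof}

\begin{corollary}\label{notconf}
If $h$ is elliptic and not directionally steep on $\R^d$, it is not confining.
\end{corollary}

\begin{proof}
Fix $\tau\geq1$. For arbitrarily large $K$, \eqref{ds.eq} with exponent $\tau+1$ fails on some curve. On that curve
$$
|\Pi_M\omega|\le CK^{-\tau-1}|\xi|^{\td-1}<(K')^{-\tau}|\xi|^{\td-1}.
$$
By Lemma \ref{drift}, $\cR(K',(K')^{-\tau})=\infty$.
\end{proof}

\subsection{Transport along a chain}

A \emph{chain} is a sequence of distinct lattice points. For a step from a point $a$ to the next point $a+k$, we write
$$
\lambda=|a|,\qquad\Delta=h(a+k)-h(a).
$$

\begin{proposition}\label{transport}
Let $\Gamma_j\subset\Z^d$ be finite chains from $a_j^-$ to $a_j^+$ such that
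$$
\min_{\Gamma_j}|a|\to\infty,\qquad\max_{\Gamma_j}|a|\le2|a_j^+|,\qquad r_j:=\frac{\log|a_j^+|}{\log|a_j^-|}\to\infty .
$$
Assume that, as $j\to\infty$ and uniformly over the steps of $\Gamma_j$, one has $|k|\le\lambda^{o(1)}$ and one of the conditions
$$
{\rm(A)}\quad|\Delta|\le\lambda^{o(1)},\qquad\qquad{\rm(B)}\quad|\Delta|=o(|k|\lambda^{\tb-1}).
$$
Then $H_0$ is unstable at order $\tb$.
\end{proposition}

\begin{proof}
Let $e_a$ denote the normalized Fourier modes, and put $m=3+|\tb|$.

\emph{One step.} Fix a real $\chi_0\in C_c^\infty(\{|\xi|<1/2\})$ with $0\le\chi_0\le1$ and $\chi_0=1$ for $|\xi|\le1/4$. Define
$$
\chi(\xi)=\chi_0\Big(\frac{\xi-a}\lambda\Big),\qquad\ell(\xi)=\frac{(\xi-a)\cdot k}{|k|^2},\qquad\epsilon=\lambda^{-m-d-1}.
$$
Put $(\Omega,\Delta')=(\Delta,0)$ in case (A), and $(\Omega,\Delta')=(0,\Delta)$ in case (B). With $\varsigma\in\{-1,0,1\}$ to be chosen, let
$$
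p=\chi\cdot\big(-\Delta'\ell+\varsigma\lambda^{-m}\ell(\ell-1)\big),\qquad W(t)=2\epsilon\,\chi(D)\cos(k\cdot x-\Omega t)\chi(D).
$$
The seminorms of $p(D)$ in $\Psi^\tb$ are $O(|\Delta'||k|^{-1}\lambda^{1-\tb}+\lambda^{2-m-\tb})=o(1)$. Each seminorm of $W$ in $C_b^\infty(\R;\Psi^\tb)$ is $O(\epsilon\lambda^{-\tb}(|k|+|\Omega|)^n)$ for some $n$, which is also $o(1)$.

Set $\psi=e^{-\im t(h(a)+\Omega\ell(D))}u$. Since $\ell(\xi+k)=\ell(\xi)+1$, the equation with perturbation $p(D)+W(t)$ becomes $\im\dot u=(E+\epsilon J)u$, where
$$
E=H_0+p(D)-h(a)-\Omega\ell(D),\qquad J=2\chi(D)\cos(k\cdot x)\chi(D).
$$
Let $E_i$ be the eigenvalue of $E$ on $e_{a+\im k}$, the symbol $\im$ standing here for the integer index $i$. Then $E_0=E_1=0$. Each of $E_{-1}$ and $E_2$ equals $2\varsigma\lambda^{-m}$ plus a number independent of $\varsigma$. So each of the inequalities $|E_{-1}|<\lambda^{-m}$ and $|E_2|<\lambda^{-m}$ holds for at most one $\varsigma$. We choose $\varsigma$ so that neither holds.

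Now $Je_a=e_{a+k}+e_{a-k}$ and $Je_{a+k}=e_a+e_{a+2k}$. So Lemma \ref{rabi} applies with $\varkappa=1$ and $G=\lambda^m$. In the time $T=\pi/(2\epsilon)$, the state $e_a$ is carried to $e_{a+k}$, up to a phase and an $L^2$ error $O(\lambda^{-d-1})$.

Multiply $p(D)+W(t)$ by a cutoff in time that equals $1$ on $[0,T]$, vanishes outside $[-1,T+1]$, and has derivatives bounded independently of $T$. On the two additional unit intervals, $H_0$ and $p(D)$ only change phases, and $W$ contributes an error $O(\epsilon)$.

\emph{Concatenation.} After passing to a subsequence, we may assume $\min_{\Gamma_{j+1}}|a|\geq10\max_{\Gamma_j}|a|$. Define $V$ by performing all the steps of $\Gamma_1$, then those of $\Gamma_2$, and so on, on consecutive time intervals, with $V=0$ for $t\le0$. Then $V\in C_b^\infty(\R;\Psi^\tb)$ and $V(t)\to0$. On bounded time intervals $V$ involves finitely many Fourier modes, so smooth data give smooth solutions.

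The steps of different chains act on disjoint spherical shells of $\Z^d$, and each shell is invariant. Let $T_j$ be the time at which $\Gamma_j$ is completed. The points of the chains are distinct, so $T_j\le C|a_j^+|^{m+2d+1}$. The total error along $\Gamma_j$ is at most $C\sum_{a\in\Gamma_j}|a|^{-d-1}$, which tends to $0$. Take
$$
\psi(0)=\sum_jc_je_{a_j^-},\qquad c_j=|a_j^-|^{-\sqrt{r_j}}=|a_j^+|^{-1/\sqrt{r_j}} .
$$
This datum is smooth because $r_j\to\infty$. For large $j$, the coefficient of $e_{a_j^+}$ in $\psi(T_j)$ has modulus at least $c_j/2$. Hence $\|\psi(T_j)\|_s\geq|a_j^+|^{s-o(1)}$, and the claim holds with $c=1/(m+2d+2)$.
\end{proof}

\subsection{Proof of Theorems \ref{general}(2) and \ref{converse}}

Suppose that $h$ is not confining. For each $j\geq2$ there are $K=K_j\geq j$ and a $(K,K^{-j^2})$-resonant path along which the norm is multiplied by more than $K^{j^2}$. After a dilation and passage to a subpath, the path goes from $|\xi|=K^j$ to $|\xi|=K^{j^2}$ and stays between these spheres. On it, $K\le|\xi|^{1/j}$ and $K^{-j^2}\le|\xi|^{-1}$.

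Lemma \ref{shadow} gives a chain $\Gamma_j\subset\Z^d$ with steps of length at most $2K$, which follows the path within distance $CK^{d+1}$. Each step $(a,k)$ is that close to a point $\xi$ of a segment parallel to $k$, where $|\omega(\xi)\cdot k|\le2K|\xi|^{\td-2}$. Therefore, for large $j$,
$$
|\Delta|=\Big|\int_0^1\omega(a+sk)\cdot k\,ds\Big|\le CK^{d+2}\lambda^{\td-2}\le\lambda^{\td-2+o(1)} .
$$
Condition (A) holds if $\td\le2$, and condition (B) holds if $\tb>\td-1$. Also $r_j\sim j$. Proposition \ref{transport} gives Theorem \ref{general}(2). With Corollary \ref{notconf}, it also gives Theorem \ref{converse}(1).

For Theorem \ref{converse}(2), let $a\in\Z^d$ with $\lambda=|a|$ large. Choose a unit vector $u\perp\omega(a)$, and $k\in\Z^d$ with $|k-(\log\lambda)u|\le\sqrt d$. Changing the sign of $k$ if necessary, we have $a\cdot k\geq0$, so $|a+k|>|a|$. Moreover
$$
|\Delta|\le C\lambda^{\td-1}+C\lambda^{\td-2}\log^2\lambda=o(|k|\lambda^{\td-1}).
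$$
Iteration gives an infinite chain of increasing norms that satisfies (B) with $\tb=\td$. For Theorem \ref{converse}(3), the chain $(n,0,\dots,0)$ has $|\Delta|\le C$ and satisfies (A). In both cases, apply Proposition \ref{transport} to longer and longer pieces of the chain. \qed

\begin{remark}\label{rate}
For no $h$ and $\tb$ on the torus can $\langle t\rangle^\ep$ be replaced by a fixed function $f(t)=t^{o(1)}$. Perform the steps above along $(n,0,\dots,0)$, $n\geq n_0$, with $\Omega=\Delta$, $\Delta'=0$ and the smaller coupling $\epsilon=n^{-N_n}$, where $N_n\uparrow\infty$. As $\Omega$ grows only polynomially in $n$, we still have $V\in C_b^\infty(\R;\Psi^\tb)$. For large $n$, the solution reaches the $n$-th site at a time $t_n\in[n,Cn^{N_n+1}]$, so $\|\psi(t_n)\|_s\geq n^s/2$. If $N_n$ grows so slowly that $f(t)\le t^{1/N_n^2}$ for $t\geq n$, then $f(t_n)\le n^{o(1)}$.
\end{remark}

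\section{Proof of the results on the applications}

\subsection{Proof of Proposition \ref{classes}}

Recall that steepness requires $\omega\neq0$ and provides $B,p,r_0>0$ with the following property. For $\xi_0\in\cC$ with $|\xi_0|=1$, every nonzero subspace $M'\perp\omega(\xi_0)$, and $r\le r_0$,
\begin{equation}\label{steep}
\max_{0\le\varrho\le r}\ \min_{u\in M',\,|u|=1}|\Pi_{M'}\omega(\xi_0+\varrho u)|\geq Br^p .
\end{equation}
If $h(\xi_0)=0$, then $\omega\cdot\xi_0=0$ on the ray through $\xi_0$, and $M'=\R\xi_0$ violates \eqref{steep}. So $h$ is elliptic in case (a), as it is in all the other cases.

Let $M,\Gamma$ be as in Definition \ref{ds}, and let $\delta=\max_\Gamma|\Pi_M\nu|$ be small. It suffices to prove
\begin{equation}\label{goal}
\diam\nu(\Gamma)\le CK^C\delta^{1/C}.
\end{equation}
Dilate so that $|\xi_0|=1$ for some $\xi_0\in\Gamma$. By \eqref{key}, the convex hull of $\Gamma$ lies in the fixed compact set $\cC\cap\{c_0/2\le|\xi|\le2/c_0\}$. There $|\omega|\simeq1$, and $\diam\nu(\Gamma)\le C\diam\omega(\Gamma)\le C\diam\Gamma$.

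The case $M=\{0\}$ is trivial and $M=\R^d$ is impossible. If $\dim M=d-1$, then $\nu$ stays within $2\delta$ of one of the two unit normals to $M$, and by connectedness always of the same one. This proves (b). It also shows that in (d) and (e) we may take $\Gamma$ to be a segment, with unit direction $u$, on which $|\partial_uh|\le C\delta$.

(a) There is a rotation $Q$ with $\|Q-1\|\le C\delta$ such that $M'=QM$ is orthogonal to $\omega(\xi_0)$. Suppose that $\Gamma$ reaches distance $r\le r_0$ from $\xi_0$. For each $\varrho\le r$ it contains a point $\xi_0+\varrho u$ with $u\in M$ and $|u|=1$. Then $|\Pi_{M'}\omega(\xi_0+\varrho Qu)|\le C\delta$. By \eqref{steep}, $Br^p\le C\delta$. Hence $\diam\Gamma\le C\delta^{1/p}$.

(c) For $\xi,\xi'\in\Gamma$ put $v=\xi'-\xi\in M$. Then $\omega(\xi')-\omega(\xi)=Qv$, where $Q=\int_0^1h''(\xi+sv)\,ds$ is positive semidefinite and bounded. Hence
$$
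|\omega(\xi')-\omega(\xi)|^2\le\|Q\|\,v\cdot Qv=\|Q\|\,v\cdot\Pi_M(\omega(\xi')-\omega(\xi))\le C\delta .
$$

(d) Since $|h|\to\infty$ at infinity, $h$ is not constant on any half-line. By analyticity and compactness, there are $n\geq2$ and $c>0$ such that $\max_{1\le i\le n}|\partial_u^ih|\geq c$ on our compact set, for all unit vectors $u$. Consider a piece of $\Gamma$ of length $r\le1$. On it, the Taylor polynomial of degree $n-1$ of $\partial_uh$ has supremum at least $c'r^{n-1}$, and the remainder is $O(r^n)$. Hence $r^{n-1}\le C\delta$ whenever $r$ is below a fixed constant, and so $\diam\Gamma\le C\delta^{1/(n-1)}$.

(e) Here $u=k/|k|$ with $k\in\Z^3$ and $|k|\le K$. So $\partial_u^2h=2h(k)/|k|^2$ is a constant of modulus at least $2cK^{-\sigma-2}$. Hence $\diam\Gamma\le CK^{\sigma+2}\delta$.

In each case \eqref{goal} follows. \qed

\subsection{Proof of Theorem \ref{sphere}}

Take the commuting operators
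$$
A_1=(1-\Delta_{g_0})^{1/2},\qquad A_2=-\im X_1,\qquad A_3=-\im X_2
$$
as quantum actions. Their joint spectrum is simple, and consists of the points $a=(l+1,p,q)$ with $p,q\in\Z$, $l=2n+|p|+|q|$ and $n\in\{0,1,\dots\}$. Let $H_0=h(A)$, with $h$ given by \eqref{hS}. Its quadratic form is $\int(|d\psi|_g^2+|\psi|^2)\,d{\rm vol}_{g_0}$. Writing $d{\rm vol}_{g_0}=w^2d{\rm vol}_g$, we get
$$
wH_0w^{-1}=-\Delta_g+1+w^{-1}\Delta_gw .
$$
So we may replace $-\Delta_g$ by $H_0$, at the cost of adding a fixed smooth real potential.

Part (1) follows from Theorem \ref{main} and Proposition \ref{classes}(e). Condition \eqref{dioph} holds for almost all $(\alpha,\beta)$ by the Borel--Cantelli lemma, and it is clear for rational forms without nontrivial integer zeros. We turn to part (2).

\medskip
\emph{Step 1: matrix elements.} For $p,q\geq0$, the normalized eigenfunctions are $Y_a=Y_{n,p,q}=z_1^pz_2^q\,\mathcal P(|z_1|^2)$. Here $\mathcal P$ is a multiple, with positive leading coefficient, of the Jacobi polynomial of degree $n$ for the weight $x^p(1-x)^q$ on $[0,1]$. The contiguous relations \cite[Sect.~18.9]{DLMF} read
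\begin{align*}
z_1Y_{n,p,q}&=\sqrt{\tfrac{(n+p+1)(n+p+q+1)}{(l+1)(l+2)}}\,Y_{n,p+1,q}+\sqrt{\tfrac{n(n+q)}{l(l+1)}}\,Y_{n-1,p+1,q},\\
z_2Y_{n,p,q}&=\sqrt{\tfrac{(n+q+1)(n+p+q+1)}{(l+1)(l+2)}}\,Y_{n,p,q+1}-\sqrt{\tfrac{n(n+p)}{l(l+1)}}\,Y_{n-1,p,q+1}.
\end{align*}
In particular,
\begin{equation}\label{diag}
\langle|z_1|^2Y_a,Y_a\rangle=\frac12+\frac{a_2^2-a_3^2}{2(a_1^2-1)} .
\end{equation}

Let $\mathcal Q=\{a_2>0,\ a_3>0,\ a_2+a_3<a_1\}$, let $\cO\subset\mathcal Q\cup\{0\}$ be a closed cone, and let $k\in2\Z^3$. We claim that, for some $N$, the monomial
$$
f_k=|z_1|^{2N}z_1^{k_2}z_2^{k_3}\qquad(\text{with }z^{-i}\text{ meaning }\bar z^{\,i}\text{ for }i>0)
$$
satisfies
\begin{equation}\label{coupling}
|\langle f_kY_a,Y_{a+k}\rangle|\geq c>0\qquad\text{for all large }a\in\Lambda\cap\cO .
\end{equation}
Indeed, up to $O(|a|^{-1})$, the four square roots above are continuous functions $u_1,v_1,u_2,v_2$ of $a/|a|$, and $u_i>v_i>0$ on $\cO$. The operators $\bar z_i$ are the adjoints of $z_i$. Represent the shift $n\mapsto n+1$ by $e^{\im\vartheta}$, and put $j=(k_1-k_2-k_3)/2$. Then
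$$
\langle f_kY_a,Y_{a+k}\rangle=\frac1{2\pi}\int_{-\pi}^\pi f_k(u_1+v_1e^{-\im\vartheta},\,u_2-v_2e^{-\im\vartheta})\,e^{-\im j\vartheta}d\vartheta+O(|a|^{-1}).
$$
As $N\to\infty$, the weight $|u_1+v_1e^{-\im\vartheta}|^{2N}$ concentrates at $\vartheta=0$, uniformly on $\cO$. At that point the rest of the integrand equals $(u_1+v_1)^{|k_2|}(u_2-v_2)^{|k_3|}>0$. Fixing $N$ large proves \eqref{coupling}.

\medskip
\emph{Step 2: choice of the cone.} Put $F(a)=(a_2^2-a_3^2)/a_1^2$. Call $u\neq0$ a \emph{ruling at $a$} if $h(u)=0$ and $\omega(a)\cdot u=0$. Rulings exist at each $a\in\mathcal Q$, since $h$ has signature $(2,1)$ and $h(a)>0$. We claim that there is $a^*\in\mathcal Q$ such that $\partial_u^2F(a^*)\neq0$ for all rulings $u$ at $a^*$.

Suppose first that $\alpha+\beta\neq0$. A ruling at $(1,0,0)$ has $u_1=0$ and $\alpha u_2^2+\beta u_3^2=0$, so $\partial_u^2F=2(u_2^2-u_3^2)\neq0$. Any $a^*\in\mathcal Q$ close to $(1,0,0)$ will do.

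Suppose now that $\alpha+\beta=0$. Then $\alpha F=h/a_1^2-1$, and $h$ is constant along a ruling. So $\alpha\partial_u^2F=6h(a)u_1^2/a_1^4$. A ruling with $u_1=0$ exists only if $a_2=\pm a_3$. Any $a^*\in\mathcal Q$ with $a_2^*\neq a_3^*$ will do.

By compactness and homogeneity, there are a closed conic neighborhood $\cO\subset\mathcal Q\cup\{0\}$ of $a^*$ and $c>0$ such that, for $a\in\cO\setminus\{0\}$ and $|u|=1$,
\begin{equation}\label{curv}
h(u)=0,\quad|\omega(a)\cdot u|\le c|a|\quad\Longrightarrow\quad|\partial_u^2F(a)|\geq c|a|^{-2}.
\end{equation}

\medskip
\emph{Step 3: the chain.} The rational conic $h=0$ has a rational point, so its rational points are dense in its real points. Hence some integer vector $k^*$ is a ruling at an interior point $\xi_0$ of $\cO$. Let $\Gamma$ be a short segment through $\xi_0$ parallel to $k^*$. On it $\omega=\omega(\xi_0)+s\omega(k^*)$, so $\omega\cdot k^*=0$. Also $\nu$ is not constant on $\Gamma$, because $\omega(\xi_0)$ and $\omega(k^*)$ are independent.

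Thus Lemma \ref{drift} applies with one fixed $K$ and every $\eta>0$. We take for $\cN$ a neighborhood of $\Gamma$ whose closure is a compact subset of the interior of $\cO$. Use the lemma with $\eta=2^{-j}$, dilate the resulting path by $2^j$, and concatenate over $j\geq0$. We obtain a path going to infinity, whose $j$-th piece has $|\xi|\simeq2^j$, and along which $|\omega\cdot k|\le C$ for the direction $k$ of each segment.

Apply Lemma \ref{shadow} starting from a point of $\Lambda$, and discard finitely many points. We get an infinite chain $(a^n)_{n\geq1}$ in $\Lambda\cap\cO$ whose steps $k^n=a^{n+1}-a^n$ lie in a finite subset of $2\Z^3$, with
\begin{equation}\label{chain}
|\omega(a^n)\cdot k^n|\le C,\qquad|a^i|\le C|a^n|\quad\text{for }i\le n .
\end{equation}
Since $\omega_1(a)=2a_1\simeq|a|$, we may also assume $(k^n_2,k^n_3)\neq0$.

\medskip
\emph{Step 4: one step.} Write $(a,k)=(a^n,k^n)$, $\lambda=|a|$, $\delta=\lambda^{-4}$ and $\epsilon=\lambda^{-10}$. Call \emph{sector} a joint eigenspace of $A_2$ and $A_3$. The operator $H_0+\delta|z_1|^2$ preserves the sectors. In each sector the eigenvalues of $H_0$ are simple, with gaps at least $1$. So $H_0+\delta|z_1|^2$ has normalized eigenvectors $\tilde Y_{a'}=Y_{a'}+O(\delta)$, with eigenvalues
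$$
\tilde h(a')=h(a')+\delta\langle|z_1|^2Y_{a'},Y_{a'}\rangle+O(\delta^2).
$$
By \eqref{chain}, $\Omega:=\tilde h(a+k)-\tilde h(a)$ is $O(1)$. Consider the real potential
\begin{equation}\label{pot}
\delta|z_1|^2+\epsilon\big(e^{-\im\Omega t}f_k+e^{\im\Omega t}\bar f_k\big),
\end{equation}
and let
$$
L=\frac{k_2(A_2-a_2)+k_3(A_3-a_3)}{k_2^2+k_3^2},\qquad\text{so that}\quad[L,f_k]=f_k .
$$
The substitution $\psi=e^{-\im t(\tilde h(a)+\Omega L)}u$ gives $\im\dot u=(E+\epsilon J)u$, where
$$
E=H_0+\delta|z_1|^2-\tilde h(a)-\Omega L,\qquad J=f_k+\bar f_k,\qquad\|J\|\le2 .
$$

Let $E_j$ be the eigenvalue of $E$ on $\tilde Y_{a+jk}$. Then $E_0=E_1=0$, while $E_{-1}$ and $E_2$ are second differences of $\tilde h$ in the direction $k$. By \eqref{diag}, each of them equals
$$
2h(k)+\tfrac\delta2\big(\partial_k^2F(a)+O(\lambda^{-3})\big)+O(\delta^2).
$$
If $h(k)\neq0$, this has modulus $\simeq1$, since only finitely many $k$ occur. If $h(k)=0$, it has modulus at least $c\lambda^{-6}$, by \eqref{curv} and \eqref{chain}. In the four sectors containing $\tilde Y_{a+jk}$, $-1\le j\le2$, all other eigenvalues of $E$ have modulus at least $c\lambda$.

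The vector $J\tilde Y_a$ lies in the sectors $j=\pm1$, and $J\tilde Y_{a+k}$ lies in the sectors $j=0,2$. Hence Lemma \ref{rabi} applies to $e=\tilde Y_a$ and $e'=\tilde Y_{a+k}$, after adjusting the phase of $e'$. We have $\varkappa\geq c$ by \eqref{coupling}, and $G=C\lambda^6$. So in a time $T\le C\lambda^{10}$ the state $Y_a$ is carried to $Y_{a+k}$, up to a phase. Throughout the step it stays in the span of these two vectors. Both statements hold with an $L^2$ error $O(\lambda^{-4})$. Switching \eqref{pot} on and off in unit time adds another error $O(\lambda^{-4})$.

\medskip
\emph{Step 5: conclusion.} Perform the steps one after the other, starting at $t=0$ from $Y_{a^1}$. The resulting potential is smooth and bounded with all its derivatives, because $\Omega=O(1)$ and only finitely many $f_k$ occur. The solution is therefore smooth.

The $a^n$ are distinct points of $\Z^3$, so $\sum_n|a^n|^{-4}<\infty$. By starting far enough along the chain, we make the total error less than $1/2$. Then, during the $n$-th step, the projection of $\psi(t)$ on the span of $Y_{a^n}$ and $Y_{a^{n+1}}$ has norm at least $1/2$. Hence $\|\psi(t)\|_s\geq c_s|a^n|^s$. On the other hand, \eqref{chain} gives
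$$
t\le C\sum_{i\le n}|a^i|^{10}\le C|a^n|^{13}.
$$
This proves part (2). \qed

\appendix

\section{Two lemmas on lattices}

The first lemma is standard in Nekhoroshev theory.

\begin{lemma}\label{gram}
Let $k_1,\dots,k_s\in\Z^d$ be independent vectors of length at most $K$, spanning $M$. Then $|\Pi_Mw|\le dK^{d-1}\max_i|w\cdot k_i|$ for all $w\in\R^d$.
\end{lemma}

\begin{proof}
Let $k_i^*$ be the dual basis in $M$, so that $\Pi_Mw=\sum_i(w\cdot k_i)k_i^*$. The length of $k_i^*$ is the volume spanned by the $k_j$ with $j\neq i$, divided by the volume spanned by all the $k_j$. The first volume is at most $K^{s-1}$. The square of the second is a positive integer.
\end{proof}

The point of the second lemma is that the error does not depend on the number of segments.

\begin{lemma}\label{shadow}
Let $\xi(t)$ be a polygonal path whose segments are parallel to integer vectors of length at most $K$. Assume that it either has finitely many segments or tends to infinity. Given $a^0\in\R^d$, put $r=|a^0-\xi(0)|+C_dK^{d+1}$. There are distinct points $a^0,a^1,\dots$ and times $t_0\le t_1\le\dots$ such that, for each step:
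\begin{itemize}
\item[(1)] $a^{n+1}-a^n\in2\Z^d$ and $|a^{n+1}-a^n|\le2K$;
\item[(2)] $|a^n-\xi(t_n)|\le r$, and $\xi(t_n)$ lies on a segment parallel to $a^{n+1}-a^n$.
\end{itemize}
For a finite path, the sequence is finite and ends within distance $r$ of the endpoint. Otherwise it tends to infinity.
\end{lemma}

\begin{proof}
Write
$$
\xi(t)=\xi(0)+\sum_{k\in\Z^d,\ 0<|k|\le K}2S_k(t)\,k ,
$$
where the $S_k$ are continuous, $S_k(0)=0$, and along each segment only one $S_k$ varies, monotonically. Put
$$
a(t)=a^0+\sum_k2\lfloor S_k(t)\rfloor\,k .
$$
Then $|a(t)-\xi(t)|\le|a^0-\xi(0)|+2\sum_k|k|\le r$. Along a segment on which $S_k$ varies, $a(t)$ moves by jumps $\pm2k$. List its successive values. Each point occurs finitely often in this list, so we can erase the loops in chronological order. The remaining steps form a subsequence of the original ones, and have the stated properties.
\end{proof}

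\end{document}
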